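\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scp}[1]{\langle #1 \rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{Adiabatic theorems at a threshold resonance: universal transition probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

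\maketitle

\begin{abstract}
\small\noindent
We determine the adiabatic limit for a bound state whose energy touches the continuous spectrum at a threshold resonance and then withdraws. The survival probability converges to a number strictly between $0$ and $1$, which we compute in closed form. It depends only on the index of the resonance and on the order and asymmetry of the contact. For smooth families of short-range Schr\"odinger operators in one or three dimensions it is an algebraic number independent of the potential, equal to $(3-\sqrt5)/2$ for a contact of lowest order. This proves the universality predicted by Sokolovski and Pons. For an eigenvalue that is absorbed transversally, we prove Demkov's law for the energy of the ejected particle. The operators are defined by sesquilinear forms and may have time-dependent domains.
\end{abstract}

{\small\noindent\emph{Subject classification and key words:} 35Q41, 34E15, 47A55, 81Q15\\
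Adiabatic theorem without spectral gap, threshold resonance, Landau--Zener formula, time-dependent domains, double sine function}

\section{Introduction}

Adiabatic theory studies the Schr\"odinger equation
\begin{align} \label{eq:schr}
i\eps u' = H(t)u \qquad (t\in I:=[-1,1])
\end{align}
in the limit $\eps\searrow0$. The $H(t)$ are self-adjoint operators whose domains may depend on $t$, and we write $U_\eps(t,s)$ for the evolution system of~\eqref{eq:schr}. Given a curve of simple eigenvalues $\lambda(t)$ with normalized eigenvectors $\psi(t)$ and eigenprojections $P(t)$, the basic quantity is the survival probability
\begin{align} \label{eq:surv}
\cP_\eps := |\scp{\psi(1),U_\eps(1,-1)\psi(-1)}|^2 .
\end{align}

If $\lambda(t)$ stays isolated, then $\cP_\eps\to1$ \cite{Kato50}, \cite{ASY}. The gap can be dispensed with as long as $t\mapsto P(t)$ is sufficiently differentiable. This was shown by Avron and Elgart~\cite{AE} and Teufel~\cite{Teufel}, and by Schmid~\cite{Schmid} for operators with time-dependent domains. When two eigenvalues almost cross, adiabatic following can fail, and the failure is measured by the Landau--Zener formula, proved by Hagedorn~\cite{Hagedorn} and Joye~\cite{Joye}.
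\smallskip

These results leave out a very common way of losing the gap. When a bound state of a short-range well on the line, or the ground state of such a well in $\R^3$, reaches the edge of the continuous spectrum, it turns into a threshold resonance, a zero-energy solution that is not square integrable~\cite{KlausSimon}. The eigenvector spreads out and $P(t)$ has no limit.

In the physics literature this situation is treated by replacing the well with a point interaction. In that model Demkov~\cite{Demkov} computed the energy distribution of the ejected particle for a coupling linear in $t$. For a quadratic coupling that just reaches the threshold, the survival probability was found to be $4\cos^2(2\pi/5)\approx38\%$ \cite{Devdariani}, \cite{SP15}. Sokolovski and Pons~\cite{SP16} argued, by a formal calculation, that for any well the limit of $\cP_\eps$ depends only on the power law with which $\lambda(t)$ touches the threshold. They evaluated this limit numerically.

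On the rigorous side, Fedotov~\cite{Fedotov} analyzed the absorption of an eigenvalue in a one-dimensional model. Pickl and D\"urr~\cite{PD} and Cornean, Jensen, Kn\"orr and Nenciu~\cite{CJKN} treated eigenvalues that enter the continuum with a square integrable threshold state. The resonant case is listed as open in~\cite{CJKN}.
\smallskip

In this paper we prove the predicted universality and find the universal limit in closed form for every order of contact. For Schr\"odinger operators our results read as follows, in simplified form. See Theorem~\ref{thm:schr} for the precise statement, which allows Rollnik potentials.

\begin{thm} \label{thm:intro}
Let $d\in\{1,3\}$ and $H(t)=-\Delta+V(t,x)$ in $L^2(\R^d)$, where $V$ is real and $|\partial_t^kV(t,x)|\le C_k(1+|x|)^{-3-\eta}$ for some $\eta>0$ and all $k\ge0$. Let $\lambda(t)<0$, $t\in[-1,0)$, be a continuous curve of simple eigenvalues that tends to $0$ as $t\nearrow0$. If $d=3$, suppose that $0$ is a resonance and not an eigenvalue of $H(0)$.
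\begin{itemize}
\item[(i)] Suppose the curve continues in the same way on $(0,1]$ and $\lambda(t)\sim-c^2t^{4n}$ as $t\to0$, with $c>0$ and $n\in\N$. Then
\begin{align} \label{eq:product}
\lim_{\eps\searrow0}\cP_\eps=\prod_{j=1}^n\frac{\sin^2\frac{(2j-1)\pi}{4n+1}}{\sin^2\frac{2j\pi}{4n+1}} .
\end{align}
\item[(ii)] Suppose $\lambda(t)\sim-c^2t^2$ as $t\nearrow0$, with $c>0$, and $0$ is neither a resonance nor an eigenvalue of $H(t)$ for $t>0$. Then for all $t\in(0,1]$ and $E\ge0$,
\begin{align} \label{eq:demkov}
\lim_{\eps\searrow0}\norm{1_{(\eps^{2/3}E,\infty)}(H(t))\,U_\eps(t,-1)\psi(-1)}^2=\exp\Big(-\frac{4E^{3/2}}{3c}\Big).
\end{align}
\end{itemize}
\end{thm}

For smooth families, every two-sided contact of finite order has the form in~(i). The first two values of~\eqref{eq:product} are $(3-\sqrt5)/2=0.3819\ldots$ and $0.2189\ldots$

Part~(i) is a special case of a formula for abstract families of forms (Theorem~\ref{thm:main}). A resonance has an index $\sigma\in(0,1)$, which is $1/2$ above. If $|\lambda(t)|^\sigma\sim c_\pm|t|^\nu$ as $t\to0\pm$, with any $\nu>0$, then $\cP_\eps$ converges to
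\begin{align} \label{eq:formula}
\cP(\sigma,\nu,L):=\exp\bigg(-2\int_0^\infty\frac{\sinh((1-\sigma)r)\,\big(\cosh(\nu r)-\cos(Lr/\pi)\big)}{\sinh(r)\,\sinh((\sigma+\nu)r)}\,\frac{dr}{r}\bigg),
\end{align}
where $L=\log(c_+/c_-)$. For instance, if a well is ramped linearly to its critical depth and back at the same speed, the particle survives with probability $\cP(\frac12,1,0)=16/27$.
\smallskip

The proof has two parts. First, the state follows $\psi(t)$ until $|t|$ is of order $\eps^{\sigma/(\sigma+\nu)}$, and on that time scale the dynamics converges to that of a scale-invariant rank-one model. Second, the model can be solved. For general $\nu$ it does not reduce to an ordinary differential equation, but the Mellin transform of the state at the moment of contact satisfies a first-order difference equation. Liouville's theorem then identifies the two quadratic expressions that we need.
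\smallskip

Section~\ref{sect:prelim} contains preliminaries. In Section~\ref{sect:model} we solve the model. Section~\ref{sect:general} contains the adiabatic theorems for general operators, and Section~\ref{sect:schr} applies them to Schr\"odinger operators. Scalar products are linear in the second argument. Powers are principal unless stated otherwise, so $i^s=e^{i\pi s/2}$. Given $\sigma\in(0,1)$ and $\nu>0$, we always write
\begin{align*}
\delta:=\sigma+\nu,\qquad g:=\frac{1-\sigma}{2},\qquad g^*:=\sigma+\frac\nu2,\qquad N:=1+\frac\nu\sigma .
\end{align*}

\section{Some preliminaries} \label{sect:prelim}

\subsection{Sesquilinear forms and evolution systems} \label{sect:evol}

\begin{cond} \label{cond:forms}
The self-adjoint operators $H(t)$, $t\in I$, in the Hilbert space $\cH$ are defined by closed semibounded forms with a common domain $\cH^+$. As maps from $\cH^+$ to its antidual $\cH^-$,
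\[ H(t)=H(0)+G^*W(t)G . \]
Here $G$ is bounded from $\cH^+$ to a Hilbert space $\cK$, and $W(t)$ is bounded and self-adjoint on $\cK$. Moreover, $W(0)=0$, $W$ is twice norm continuously differentiable on $I\setminus\{0\}$, and for some $\vartheta>0$,
\[ \norm{W^{(k)}(t)}\le C|t|^{\vartheta-k}\qquad(k=0,1,2). \]
\end{cond}

Kisy\'nski's theorem (\cite[Theorem~8.1]{Kisynski}, see also \cite[Section~4.1]{Schmid}) states that a twice continuously differentiable family of such forms generates a unitary evolution system. This system maps the operator domains onto each other and yields classical solutions on them. We apply it on $[-1,0)$ and on $(0,1]$. Classical solutions satisfy
\begin{align} \label{eq:energy}
\frac{d}{dt}\scp{u,H(t)u}=\scp{Gu,W'(t)Gu}.
\end{align}
Since $\norm{W'}$ is integrable, Gronwall's lemma shows that $U_\eps(t,s)$ is uniformly bounded on $\cH^+$. Hence solutions with data in $\cH^+$ satisfy~\eqref{eq:schr} in $\cH^-$, and $\norm{U_\eps(t,s)f-f}^2\le C\eps^{-1}|t-s|\norm{f}_{\cH^+}^2$. So $U_\eps$ extends uniquely to a strongly continuous unitary evolution system on $I\times I$.

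We need the usual commutator argument (\cite{ASY}, \cite[Section~3.1]{Schmid}) in a version adapted to a closing gap.

\begin{lm} \label{lm:adiab}
Let $J\not\ni0$ be an interval. For $t\in J$ let $\lambda(t)$ be a simple eigenvalue of $H(t)$, continuous in $t$, with $|\lambda(t)|\ge c|t|^{N-1}$. Suppose that the disc $|z-\lambda(t)|\le|\lambda(t)|/2$ contains no other spectrum and that on its boundary
\[ \norm{\partial_t^k(H(t)-z)^{-1}}\le C|t|^{-k}|\lambda(t)|^{-1}\qquad(k=1,2). \]
Then there is $C'=C'(c,C,N)$ such that
\[ \norm{P(t)U_\eps(t,s)-U_\eps(t,s)P(s)}\le C'\eps\min\{|s|,|t|\}^{-N}\qquad(s,t\in J). \]
\end{lm}

\begin{proof}
Put $X:=\frac1{2\pi i}\oint(H-z)^{-1}[P',P](H-z)^{-1}dz$, where the integral runs over the boundary of the disc. Then $[H,X]=-[[P',P],P]=-P'$ on the domain of $H$. Therefore
\begin{align} \label{eq:commut}
\partial_s\Big(U_\eps(t,s)\big(P(s)-i\eps X(s)\big)U_\eps(s,t)\Big)=-i\eps\,U_\eps(t,s)X'(s)U_\eps(s,t)
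\end{align}
in the weak sense. Contours can be kept locally fixed when differentiating. This gives $\norm{P^{(k)}}\le C|t|^{-k}$, $\norm{X}\le C|t|^{-N}$ and $\norm{X'}\le C|t|^{-N-1}$. Now integrate~\eqref{eq:commut}.
\end{proof}

For a continuous curve of simple isolated eigenvalues on a compact interval $J\not\ni0$, the same proof with smaller circles gives the familiar bound $O(\eps)$.

\subsection{Threshold resonances}

We describe a simple resonance at energy $0$ as a singularity of the resolvent that can be removed by a perturbation of rank one. Lemma~\ref{lm:BS} derives this property from the usual Birman--Schwinger description.

\begin{cond}[Resonance of index $\sigma$] \label{cond:res}
There is $\xi\in\cK$ such that, with $b:=G^*\xi$ and $H_1(t):=H(t)+\kb bb$, the operator $H_1(0)$ has no spectrum in some interval $(-p_0,0)$. Moreover, $F(p):=G(H_1(0)+p)^{-1}G^*$ satisfies
\[ F(p)=F(0)+O(p^\sigma),\qquad 1-\scp{\xi,F(p)\xi}=(c_0+o(1))p^\sigma\qquad(p\searrow0) \]
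with a bounded operator $F(0)$, with $\sigma\in(0,1)$ and with $c_0>0$.
\end{cond}

For small $t$ we define the real number
\[ \alpha(t):=-c_0^{-1}\scp{F(0)\xi,\,W(t)(1+F(0)W(t))^{-1}F(0)\xi}. \]
It plays the role of the inverse scattering length. We also set
\[ \Phi(t,p):=(H_1(t)+p)^{-1}b,\qquad D(t,p):=1-\scp{b,\Phi(t,p)} . \]
Whenever these expressions are defined, one has
\begin{gather}
(H(t)+p)\Phi(t,p)=D(t,p)\,b,\qquad
\scp{\Phi(t,\bar p),\Phi(t,p')}=\frac{D(t,p)-D(t,p')}{p-p'}, \label{eq:Phi}\\
(H(t)+p)^{-1}=(H_1(t)+p)^{-1}+\frac{\kb{\Phi(t,p)}{\Phi(t,\bar p)}}{D(t,p)} . \label{eq:krein}
\end{gather}

\begin{cond}[Contact of order $\nu$] \label{cond:contact}
There are $\nu>0$, $c_->0$ and $c_+\in\R\setminus\{0\}$ such that $\alpha(t)\sim c_\pm|t|^\nu$ as $t\to0\pm$, and $|\alpha^{(k)}(t)|\le C|t|^{\nu-k}$ for $k=1,2$ and small $t\ne0$.
\end{cond}

\begin{lm} \label{lm:threshold}
Assume Conditions~\ref{cond:forms} and~\ref{cond:res}. There are $t_1,p_1>0$ such that the following holds for $|t|\le t_1$, $0<|p|\le p_1$ and $\Re p\ge0$.
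\begin{itemize}
\item[(i)] $\norm{\Phi(t,p)-\Phi(0,p)}\le C|t|^\vartheta|p|^{-g}$, and $D(t,p)/c_0=(1+o(1))p^\sigma-\alpha(t)$ as $(t,p)\to0$.
\item[(ii)] If $\alpha(t)\le0$, then $H(t)$ has no spectrum in $[-p_1,0)$. If $\alpha(t)>0$, its spectrum there is one simple eigenvalue $\lambda(t)$ with eigenvector $\Phi(t,|\lambda(t)|)$, and $|\lambda(t)|^\sigma\sim\alpha(t)$ as $t\to0$.
\item[(iii)] Assume also Condition~\ref{cond:contact}. If $\alpha(t)>0$, let $|p+\lambda(t)|\ge|\lambda(t)|/2$. Then for $t\ne0$ and $k=1,2$,
\begin{align} \label{eq:resest}
|p|\,\norm{\partial_t^k(H(t)+p)^{-1}}\le\frac{C}{|t|^k}\,\frac{|p|^\sigma}{|p|^\sigma+|t|^\nu}\Big(|t|^\vartheta+\frac{|t|^\nu}{|p|^\sigma+|t|^\nu}\Big).
\end{align}
\end{itemize}
\end{lm}

\begin{proof}
(i) Write $R_1(p):=(H_1(0)+p)^{-1}$. For small $p>0$ the spectral theorem gives $F(p)-F(2p)\ge\frac p2GR_1(p)^2G^*$. Hence
\[ \norm{R_1(p)G^*}\le C|p|^{-g}. \]
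By the spectral theorem again, this extends to small $p$ with $|\arg p|\le3\pi/4$. In that sector we get $F'(p)=O(|p|^{\sigma-1})$ and so $F(p)=F(0)+O(|p|^\sigma)$. Vitali's theorem, applied to $p\mapsto\kappa^{-\sigma}D(0,\kappa p)$ as $\kappa\searrow0$, shows that $D(0,p)=(c_0+o(1))p^\sigma$ for $\Re p\ge0$.

Put $\Theta(t,p):=W(t)(1+F(p)W(t))^{-1}$. For small $t$ and $p$ the resolvent identity shows that $-p$ is in the resolvent set of $H_1(t)$, and
\begin{align*}
(H_1(t)+p)^{-1}&=R_1(p)-R_1(p)G^*\Theta(t,p)GR_1(p),\\
\Phi(t,p)&=\Phi(0,p)-R_1(p)G^*\Theta(t,p)F(p)\xi,\\
D(t,p)&=D(0,p)+\scp{\xi,F(p)\Theta(t,p)F(p)\xi}.
\end{align*}
For $k=0,1,2$ we have $\norm{\partial_t^k\Theta}\le C|t|^{\vartheta-k}$ and $\norm{\partial_t^k(\Theta(t,p)-\Theta(t,0))}\le C|t|^{\vartheta-k}|p|^\sigma$. In particular,
\begin{align} \label{eq:Dest}
\big|\partial_t^k\big(D(t,p)-D(0,p)+c_0\alpha(t)\big)\big|\le C|t|^{\vartheta-k}|p|^\sigma .
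\end{align}
This proves~(i).

(ii) By~\eqref{eq:Phi} and~\eqref{eq:krein}, the spectrum in $[-p_1,0)$ consists of simple eigenvalues $-p$ with $D(t,p)=0$. By~\eqref{eq:Phi}, $D(t,\cdot)$ is strictly increasing on $(0,p_1]$. Also $D(t,0+)=-c_0\alpha(t)$, and $D(t,p_1)>0$ if $t_1$ is small. The claims now follow from~(i).

(iii) Put $m:=|p|^\sigma+|t|^\nu$. If $\alpha(t)<0$, then $\Re(p^\sigma-\alpha(t))\ge cm$. If $\alpha(t)>0$, then $|p^\sigma-|\lambda(t)|^\sigma|\ge cm$ by homogeneity. So (i) and~(ii) give $|D|\ge c'm$, after decreasing $p_1$ and $t_1$. For $k=1,2$, the formulas above give
\begin{gather*}
|\partial_t^kD^{-1}|\le C|t|^{-k}m^{-1}\big(|t|^\vartheta+|t|^\nu/m\big),\qquad
\norm{\partial_t^k(H_1(t)+p)^{-1}}\le C|t|^{\vartheta-k}|p|^{\sigma-1},\\
\norm{\Phi}\le C|p|^{-g},\qquad\norm{\partial_t^k\Phi}\le C|t|^{\vartheta-k}|p|^{-g}.
\end{gather*}
Differentiating~\eqref{eq:krein} yields~\eqref{eq:resest}.
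\end{proof}

\subsection{The double sine function}

For $0<\Re z<1+\delta$ let
\begin{align} \label{eq:S}
\log S(z):=\int_0^\infty\Big(\frac{\sinh((1+\delta-2z)r)}{2\sinh(r)\sinh(\delta r)}-\frac{1+\delta-2z}{2\delta r}\Big)\frac{dr}r .
\end{align}
We recall the standard properties of this function. See~\cite{Ruijsenaars}, where it appears, after an affine change of variable, as the hyperbolic gamma function. It extends meromorphically to $\C$, with poles at $-j-k\delta$ and zeros at $1+\delta+j+k\delta$ for integers $j,k\ge0$. It satisfies
\begin{align} \label{eq:Sfunc}
\frac{S(z+\delta)}{S(z)}=2\sin\pi z,\qquad\frac{S(z+1)}{S(z)}=2\sin\frac{\pi z}\delta,\qquad S(z)S(1+\delta-z)=1 .
\end{align}
In particular $S(\delta)=S(1)^{-1}=\sqrt\delta$ and $S(1/2)=1/\sqrt2$. As $|\Im z|\to\infty$ in a vertical strip, $|S(z)|\asymp\exp\big(\pi|\Im z|(2\Re z-1-\delta)/(2\delta)\big)$. Hence $B_0(s):=S(s)S(2g-s)$ satisfies
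\begin{align} \label{eq:B0}
B_0(s+\delta)=\frac{\sin\pi s}{\sin\pi(s+\delta+\sigma)}B_0(s),\qquad|B_0(s)|\asymp e^{-\pi(1+\sigma/\delta)|\Im s|}.
\end{align}

We will use Liouville's theorem in the following form: an entire $\delta$-periodic function that is $o(e^{2\pi|\Im s|/\delta})$ as $|\Im s|\to\infty$ is constant. The next lemma is known, see~\cite{FKV}. We include a proof in our normalization.

\begin{lm} \label{lm:fourier}
For $|\Im\zeta|<g^*$, the integral $Q(\zeta):=\int_\R B_0(g+i\omega)e^{2\pi i\zeta\omega/\delta}d\omega$ is a positive constant times $Q_0(\zeta):=S(g^*+i\zeta)S(g^*-i\zeta)$.
\end{lm}

\begin{proof}
The integral converges by~\eqref{eq:B0}, and $g^*>\delta/2$. For real $\zeta$, the function $B_0(s)\sin(\pi s)e^{2\pi\zeta s/\delta}$ is holomorphic and decays exponentially in $g-\delta\le\Re s\le g$. Equating its integrals over the two boundary lines and using~\eqref{eq:B0}, we get
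\[ Q(\zeta+i\delta/2)\cosh\pi(\zeta+ig)=Q(\zeta-i\delta/2)\cosh\pi(\zeta-ig). \]
By~\eqref{eq:Sfunc}, $Q_0$ satisfies the same equation, and it has no zeros or poles in $|\Im\zeta|<g^*$. So $Q/Q_0$ extends to an entire $i\delta$-periodic function. It is $O(e^{2\pi g|\Re\zeta|/\delta})$ and hence constant. It is positive at $\zeta=0$.
\end{proof}

\section{The limiting model} \label{sect:model}

\subsection{The incoming solution}

We work in $L^2:=L^2((0,\infty),dE)$ and put
\[ \gamma(E):=\Big(\frac{\sin\pi\sigma}\pi\Big)^{1/2}E^{-\sigma/2},\qquad\phi_p(E):=\frac{p^\sigma\gamma(E)}{E+p}\qquad(p\in\C\setminus(-\infty,0]). \]
Since $\scp{\gamma,(E+p)^{-1}\gamma}=p^{-\sigma}$, the form $|\scp{\gamma,f}|^2$ is infinitesimally bounded relative to multiplication by $E$. So $h_a:=E-a\kb\gamma\gamma$ is defined as a form sum for all $a\in\R$. In analogy with~\eqref{eq:Phi} and~\eqref{eq:krein},
\begin{gather}
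(h_a+p)\phi_p=(p^\sigma-a)\gamma,\qquad\scp{\phi_{\bar p},\phi_{p'}}=\frac{p^\sigma-p'^\sigma}{p-p'}, \label{eq:phi}\\
(h_a+p)^{-1}=(E+p)^{-1}+\Big(\frac1{p^\sigma-a}-\frac1{p^\sigma}\Big)\kb{\phi_p}{\phi_{\bar p}} . \label{eq:modelres}
\end{gather}
For $a>0$ the negative spectrum of $h_a$ is the simple eigenvalue $-a^{1/\sigma}$, with eigenvector $\phi_{a^{1/\sigma}}$. The model equation is
\begin{align} \label{eq:model}
iy'=h(\tau)y,\qquad h(\tau):=h_{a(\tau)},\qquad a(\tau):=c_\pm|\tau|^\nu\quad(\pm\tau\ge0),
\end{align}
where $c_->0$. Section~\ref{sect:evol} applies on every compact interval and provides an evolution system $U$. For $\tau<0$ let $P_0(\tau)$ be the projection onto the bound state.

\begin{prop} \label{prop:incoming}
Up to a constant phase, there is exactly one normalized solution $y(\tau)=U(\tau,0)y(0)$ with
\begin{align} \label{eq:incoming}
\norm{(1-P_0(\tau))y(\tau)}\le C|\tau|^{-N}\qquad(\tau<0).
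\end{align}
Every solution for which the left-hand side tends to $0$ as $\tau\to-\infty$ is a multiple of $y$. Moreover, $y$ is locally bounded in the form domain.
\end{prop}

\begin{proof}
By~\eqref{eq:modelres}, Lemma~\ref{lm:adiab} applies on $(-\infty,0)$ with $\eps=1$. So $U(\tau,s)P_0(s)U(s,\tau)$ converges in norm, as $s\to-\infty$, to a rank-one projection $\kb{y(\tau)}{y(\tau)}$. This gives the first two claims. By~\eqref{eq:commut},
\begin{align} \label{eq:Pi}
\kb{y(-1)}{y(-1)}=P_0(-1)-iX(-1)+i\int_{-\infty}^{-1}U(-1,s)X'(s)U(s,-1)\,ds .
\end{align}
Put $p(s):=((1+\nu)a(s))^{1/\sigma}$ and $\norm f_s^2:=\scp{f,(h(s)+p(s))f}$ for $s<0$. By~\eqref{eq:phi} we have $\scp{\gamma,(h(s)+p(s))^{-1}\gamma}=1/(\nu a(s))$, so $\nu a(s)|\scp{\gamma,f}|^2\le\norm f_s^2$. Since $p$ is decreasing, \eqref{eq:energy} gives $\frac d{ds}\norm f_s^2\le|s|^{-1}\norm f_s^2$ along solutions. Hence $\norm{U(-1,s)f}_{-1}\le|s|^{1/2}\norm f_s$ for $s\le-1$.

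Each term of $X'(s)$ begins with a resolvent or its derivative. So~\eqref{eq:modelres} gives $\norm{X'(s)f}_s\le Cp(s)^{-1/2}s^{-2}\norm f$. The right-hand side of~\eqref{eq:Pi} therefore maps $L^2$ into the form domain. Thus $y(-1)$ lies in the form domain, which $U$ preserves.
\end{proof}

We call $y$ the \emph{incoming solution}. The vector $y(0)$ depends only on $c=c_-$, and we denote it by $y^c$. The dilation $(T_\mu f)(E):=\mu^{-1/2}f(E/\mu)$ satisfies $T_\mu^*h_{\mu^\sigma a}T_\mu=\mu h_a$. Consequently,
\begin{align} \label{eq:scaling}
\tau\mapsto T_\mu y(\mu\tau)\quad\text{is the incoming solution for the couplings }\mu^\delta c_\pm .
\end{align}

\subsection{An eigenvalue that touches the threshold}

For $s=g+i\omega$ let
\[ w(s):=\int_0^\infty E^{-s}\gamma(E)y^1(E)\,dE, \]
understood in the $L^2$ sense. Since $g+\sigma/2=1/2$, this is a constant multiple of the unitary Mellin transform of $y^1$.

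\begin{lm} \label{lm:mellin}
There is a holomorphic function $M$ on $\Re s>0$, polynomially bounded on closed vertical strips, such that
\begin{align}
M(s)&=i^\sigma\frac{\Gamma(s)}{\Gamma(s+\sigma)}M(s+\delta)&&(\Re s>0), \label{eq:diff}\\
w(s)&=\frac{\sin\pi\sigma}\pi\,i^{s+\sigma}\,\Gamma(2g-s)M(s+\delta)&&(\Re s=g). \label{eq:wM}
\end{align}
\end{lm}

\begin{proof}
Let $c_-=1$. For $x\ge0$ put $y_x:=y(-x)$ and $q(x):=\scp{\gamma,y_x}$. By Proposition~\ref{prop:incoming}, $q$ is locally bounded, and in the dual of the form domain
\begin{align} \label{eq:yx}
\partial_xy_x=iEy_x-ix^\nu q(x)\gamma .
\end{align}
By~\eqref{eq:incoming}, for $x\ge1/2$ we can write
\begin{align} \label{eq:split}
y_x=\psi_x+O_{L^2}(x^{-N}),\qquad|\psi_x(E)|\le C\,\frac{p^{1-g}\gamma(E)}{E+p},\qquad p=x^{N-1}.
\end{align}
Fix $\chi\in C_c^\infty([0,2))$ with $\chi=1$ on $[0,1]$. For $R=1,2,4,\dots$ and $\Re s>0$ put
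\[ M_R(s):=\int_0^\infty\chi(x/R)\,x^{s-1}q(x)\,dx . \]

As a first step, we show that $M_R$ converges. Let $e_R:=R^{1/2}1_{(0,1/R)}$, so that $\scp{e_R,\gamma}=CR^{-g}$. For $f\in C^1$ supported in $[R/2,2R]$, equation~\eqref{eq:yx} gives
\[ \scp{e_R,\gamma}\int fx^\nu q\,dx=\int\big(f\scp{Ee_R,y_x}-if'\scp{e_R,y_x}\big)\,dx . \]
On the support of $f$ we have $\norm{1_{(0,1/R)}y_x}\le CR^{-Ng}\le CR^{-g}$ by~\eqref{eq:split}. Hence
\[ \Big|\int fx^\nu q\,dx\Big|\le C\big(\sup|f|+R\sup|f'|\big). \]
Take $f(x)=x^{s-1-\nu}(\chi(x/R)-\chi(2x/R))$. For bounded $\Re s$ this yields
\[ |M_R(s)-M_{R/2}(s)|\le C(1+|s|)R^{\Re s-1-\nu}. \]
So $M_R$ converges locally uniformly in $0<\Re s<1+\nu=2g+\delta$. The limit $M$ is holomorphic and is $O(1+|s|)$ on closed substrips.
\smallskip

As a second step, we prove~\eqref{eq:diff}. Let $s\in(g,2g)$ be real and put
\[ \Psi_x(E):=\gamma(E)\int_0^xe^{-iE(x-x')}x'^{s-1}dx',\qquad\Lambda(x):=\int_0^\infty\Psi_x(E)y_x(E)\,dE . \]
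We have $|\Psi_x(E)|\le C\gamma(E)\min\{x^s,E^{-s}\}$ and so $\norm{\Psi_x}\le Cx^{s-g}$. Thus $\Lambda(0+)=0$. Since $s+\sigma<1$, \eqref{eq:split} gives
\[ |\Lambda(x)|\le Cx^{(N-1)(g-s)}+Cx^{s-g-N}\longrightarrow0\qquad(x\to\infty). \]
Let $\Lambda_\eta$ be defined like $\Lambda$, with an extra factor $e^{-\eta E}$. We use~\eqref{eq:yx} and the identity $\int_0^\infty\gamma^2e^{-zE}dE=z^{\sigma-1}/\Gamma(\sigma)$ for $\Re z>0$. They give
\[ \Lambda_\eta'(x)=x^{s-1}\scp{e^{-\eta E}\gamma,y_x}-\frac{ix^\nu q(x)}{\Gamma(\sigma)}\int_0^x\big(\eta+i(x-x')\big)^{\sigma-1}x'^{s-1}dx' . \]
Letting $\eta\searrow0$, we obtain by dominated convergence
\[ \Lambda'(x)=x^{s-1}q(x)-i^\sigma\frac{\Gamma(s)}{\Gamma(s+\sigma)}x^{s+\delta-1}q(x). \]
Integrate against $\chi(x/R)$ and let $R\to\infty$. This proves~\eqref{eq:diff} for $s\in(g,2g)$, and hence for $0<\Re s<2g$. The equation then continues $M$ to $\Re s>0$, with polynomial bounds by Stirling's formula.
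\smallskip

As a third step, we prove~\eqref{eq:wM}. By~\eqref{eq:yx},
\[ z_R:=i\gamma\int_0^\infty\chi(x/R)x^\nu q(x)e^{-iEx}dx=y_0+\frac1R\int_0^\infty\chi'(x/R)e^{-iEx}y_x\,dx . \]
So $z_R$ is bounded in $L^2$, and by~\eqref{eq:split} it converges weakly to $y_0=y^1$. For $\Re s=g$, Fubini's theorem gives
\[ \int_0^\infty E^{-s}\gamma\,e^{-\eta E}z_R\,dE=i\,\frac{\sin\pi\sigma}\pi\,\Gamma(2g-s)\int_0^\infty(\eta+ix)^{s-2g}\chi(x/R)x^\nu q(x)\,dx . \]
Letting $\eta\searrow0$ gives~\eqref{eq:wM} with $z_R$ and $M_R$ in place of $y^1$ and $M$. Now let $R\to\infty$.
\end{proof}

\begin{thm} \label{thm:overlap}
Let $c_\pm>0$ and $L=\log(c_+/c_-)$. Then
\begin{align} \label{eq:overlap}
\Big|\int_0^\infty y^{c_+}(E)\,y^{c_-}(E)\,dE\Big|^2=\frac{\big|S\big(\sigma+\frac\nu2+\frac{iL}{2\pi}\big)\big|^4}{(\sigma+\nu)\,S(\sigma)^2}=\cP(\sigma,\nu,L).
\end{align}
\end{thm}

\begin{proof}
Formula~\eqref{eq:wM} continues $w$ meromorphically to $\Re s>-\delta$, with at most simple poles at $2g+j$, $j=0,1,\dots$ By~\eqref{eq:diff} and the reflection formula for $\Gamma$,
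\begin{align} \label{eq:wdiff}
w(s+\delta)=\frac{i^\nu\pi}{\sin(\pi(s+\delta+\sigma))\,\Gamma(2g-s)\,\Gamma(s+\delta)}\,w(s).
\end{align}
Write $\omega=\Im s$. In closed vertical strips and for $|\omega|\ge1$, Stirling's formula gives
\begin{align} \label{eq:wgrowth}
|w(s)|\le C|\omega|^Ce^{-\pi(|\omega|+\omega)/2}.
\end{align}
In the strip $\Sigma:=\{-\delta<\Re s<2g+\delta\}$ consider
\[ B_1(s):=w(s)\,w(2g-s),\qquad B_2(s):=e^{-i\pi\nu(s-g)/\delta}\,w(s)\,\overline{w(2g-\bar s)} . \]
The product $\Gamma(2g-s)\Gamma(s+\delta)$ is invariant under $s\mapsto2g-s-\delta$. So~\eqref{eq:wdiff} shows that $B_1$ and $B_2$ both satisfy the difference equation in~\eqref{eq:B0}.

In $\Sigma$, the functions $B_1$ and $B_2$ have at most simple poles, at the points $-j$ and $2g+j$. The function $B_0$ has poles at all these points of $\Sigma$ and has no zeros in $\Sigma$. As $\Sigma$ is wider than $\delta$, the quotients $B_1/B_0$ and $B_2/B_0$ extend to entire $\delta$-periodic functions. By~\eqref{eq:B0} and~\eqref{eq:wgrowth}, for large $|\omega|$,
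\[ |B_1/B_0|\le C|\omega|^Ce^{\pi\sigma|\omega|/\delta},\qquad|B_2/B_0|\le C|\omega|^Ce^{\pi\sigma(|\omega|-\omega)/\delta}. \]
Since $\sigma<1$, both quotients are constant. The two constants have the same modulus, because $|B_1(g)|=B_2(g)$. Thus
\[ w(g+i\omega)w(g-i\omega)=C_1B_0(g+i\omega),\qquad|w(g+i\omega)|^2=|C_1|\,e^{-\pi\nu\omega/\delta}B_0(g+i\omega). \]

By~\eqref{eq:scaling}, the transform of $y^c$ is $c^{-i\omega/\delta}w(g+i\omega)$. Plancherel's theorem, $\norm{y^1}=1$ and Lemma~\ref{lm:fourier} now give
\[ \Big|\int y^{c_+}y^{c_-}dE\Big|
=\frac{\big|\int w(g+i\omega)w(g-i\omega)e^{iL\omega/\delta}d\omega\big|}{\int|w(g+i\omega)|^2d\omega}
=\frac{Q(L/2\pi)}{Q(i\nu/2)}=\frac{|S(g^*+\frac{iL}{2\pi})|^2}{S(\sigma)S(\delta)} . \]
Since $S(\delta)=\sqrt\delta$, this is the first equality in~\eqref{eq:overlap}. For the second, insert~\eqref{eq:S} at the four points $g^*\pm iL/2\pi$ and $g^*\pm\nu/2$ and use $1+\delta-2g^*=1-\sigma$.
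\end{proof}

\subsection{An eigenvalue that is absorbed}

For linear coupling the model is solved by a contour integral, as in Demkov's work~\cite{Demkov} for $\sigma=1/2$.

\begin{prop} \label{prop:cross}
Let $\nu=1$ and $c_-=-c_+=c$. As $\tau\to\infty$, the spectral measure of $h(\tau)$ in the state $y(\tau)$ converges weakly to the probability measure $\mu_c$ on $[0,\infty)$ given by
\begin{align} \label{eq:mu}
\mu_c((E,\infty))=\exp\Big(-\frac{2\sin(\pi\sigma)}{(1+\sigma)c}E^{1+\sigma}\Big).
\end{align}
\end{prop}

\begin{proof}
By~\eqref{eq:scaling} we may take $c=1$, so $a(\tau)=-\tau$. Here $\delta=1+\sigma$. Fix $\theta\in(\pi/\delta,\pi)$ and put
\[ Y(\tau):=\frac1{\sqrt{2\pi}}\int e^{i(p\tau+p^\delta/\delta)}\phi_p\,dp, \]
where the contour runs along rays from $e^{-i\theta}\infty$ to $0$ to $e^{i\pi/4}\infty$. On both rays $\Im p^\delta\ge c'|p|^\delta$, so the integral converges in the form norm. By~\eqref{eq:phi}, $(i\partial_\tau-h)Y$ is $\gamma$ times a multiple of $\int(p^\sigma+\tau)e^{i(p\tau+p^\delta/\delta)}dp=0$. Hence $Y$ solves~\eqref{eq:model}.

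For $\tau<0$ put $\mu:=|\tau|^{1/\sigma}$ and $f(z):=z^\delta/\delta-z$. The substitution $p=\mu z$ gives
\[ Y(\tau)=T_\mu\Big(\frac{\mu^\delta}{2\pi}\Big)^{1/2}\int e^{i\mu^\delta f(z)}\phi_z\,dz . \]
One has $\Im f>0$ on the first ray, on the open lower half of the unit disc and on $1+e^{i\pi/4}(0,\infty)$. We deform the contour through these sets so that it crosses the saddle point $z=1$ in the direction $e^{i\pi/4}$. Since $f''(1)=\sigma=\norm{\phi_1}^2$, Laplace's method shows that $Y(\tau)$ equals $T_\mu\phi_1/\norm{\phi_1}$ up to a phase and an error $o(1)$ as $\tau\to-\infty$. By Proposition~\ref{prop:incoming}, $Y$ is the incoming solution.

For $\tau>0$ and fixed $E$, rotate the first ray across the negative axis to $\arg p=-\pi-\theta'$, continuing the powers analytically. Here $\theta'>0$ is so small that $\delta(\pi+\theta')<2\pi$. Both rays now lie in the upper half plane, and their contribution has $L^2$ norm at most $C\int_0^\infty r^{-g}e^{-c'r\tau}dr\to0$. The pole at $p=e^{-i\pi}E$ contributes $e^{-i\tau E}Y_+(E)$, where
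\[ |Y_+(E)|^2=2\sin(\pi\sigma)E^\sigma\exp\big(-2\sin(\pi\sigma)E^\delta/\delta\big). \]
This is the density of $\mu_1$. In particular $Y(\tau)\to0$ weakly. So for $p=i\eta$, $\eta>0$, the rank-one term in~\eqref{eq:modelres} drops out, and $\scp{Y,(h(\tau)+p)^{-1}Y}\to\int(E+p)^{-1}d\mu_1$. Convergence of these Stieltjes transforms implies weak convergence.
\end{proof}

\section{Adiabatic theorems for general operators with a threshold resonance} \label{sect:general}

\begin{cond} \label{cond:all}
Conditions~\ref{cond:forms}, \ref{cond:res} and~\ref{cond:contact} hold. The eigenvalue $\lambda(t)$ of Lemma~\ref{lm:threshold} extends to a continuous curve of simple isolated eigenvalues on $[-1,0)$ and, if $c_+>0$, also on $(0,1]$.
\end{cond}

We write $u_\eps(t):=U_\eps(t,-1)\psi(-1)$. The relevant scales of time and energy are
\[ \ell:=\eps^{\sigma/\delta},\qquad\kappa:=\eps^{\nu/\delta},\qquad\text{so that}\qquad\ell\kappa=\eps,\quad\ell^\nu=\kappa^\sigma . \]
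Thus $\tau\mapsto u_\eps(\ell\tau)$ solves the Schr\"odinger equation with generator $h_\eps(\tau):=H(\ell\tau)/\kappa$.

\subsection{The scaling limit}

\begin{thm} \label{thm:scaling}
Assume Condition~\ref{cond:all}. There are partial isometries $\cJ_\eps:L^2\to\cH$, depending only on $H(0)$, $b$ and $\kappa$, with $\cJ_\eps^*\cJ_\eps\to1$ strongly and with the following properties as $\eps\searrow0$.
\begin{itemize}
\item[(i)] $(h_\eps(\tau)-z)^{-1}\cJ_\eps-\cJ_\eps(h(\tau)-z)^{-1}\to0$ strongly for all $\tau\in\R$ and $z\notin\R$.
\item[(ii)] There are $\theta_\eps\in\R$ such that $\norm{u_\eps(\ell\tau)-e^{i\theta_\eps}\cJ_\eps y(\tau)}\to0$ locally uniformly in $\tau\in\R$.
\end{itemize}
\end{thm}

\begin{proof}
As a first step, we construct $\cJ_\eps$. For $p>0$ put
\[ \phi_p^\eps(\tau):=c_0^{-1/2}\kappa^g\,\Phi(\ell\tau,\kappa p),\qquad d_p^\eps(\tau):=c_0^{-1}\kappa^{-\sigma}D(\ell\tau,\kappa p). \]
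By Lemma~\ref{lm:threshold}~(i), \eqref{eq:Phi} and~\eqref{eq:phi},
\begin{align} \label{eq:gram}
d_p^\eps(\tau)\to p^\sigma-a(\tau),\qquad\phi_p^\eps(\tau)-\phi_p^\eps(0)\to0,\qquad\scp{\phi_p^\eps(0),\phi_{p'}^\eps(0)}\to\scp{\phi_p,\phi_{p'}} .
\end{align}
The convergence is locally uniform in $\tau\in\R$ and $p,p'>0$. Near $p=p'$ this uses that $D(0,\cdot)$ is holomorphic.

The vectors $\phi_p$ with rational $p>0$ are linearly independent, and they are total in $L^2$ by uniqueness of Stieltjes transforms. Enumerate the positive rationals. Apply the Gram--Schmidt process to the $\phi_p$ and to the $\phi_p^\eps(0)$, obtaining $e_j$ and $e_j^\eps$. If the second process breaks down, set the remaining $e_j^\eps$ equal to $0$. Define $\cJ_\eps e_j:=e_j^\eps$. By~\eqref{eq:gram} each Gram--Schmidt coefficient converges. Hence $\cJ_\eps^*\cJ_\eps\to1$ strongly, and
\begin{align} \label{eq:J}
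\cJ_\eps\phi_p-\phi_p^\eps(\tau)\to0 .
\end{align}
This holds first for rational $p$ and then, by~\eqref{eq:gram}, locally uniformly in $p>0$ and $\tau$.
\smallskip

As a second step, we prove~(i). Fix $T\ge1$ and let $p>4\max_{|\tau|\le T}|a(\tau)|^{1/\sigma}$. For $|\tau|\le T$ put
\[ \rho_\eps(\tau):=p(h_\eps(\tau)+p)^{-1},\qquad\rho(\tau):=p(h(\tau)+p)^{-1}. \]
For small $\eps$ both are self-adjoint with norm at most $2$, by Lemma~\ref{lm:threshold}~(ii). For $p'\ne p$, \eqref{eq:Phi} gives
\[ \rho_\eps\phi_{p'}^\eps=\frac p{p-p'}\Big(\phi_{p'}^\eps-\frac{d_{p'}^\eps}{d_p^\eps}\phi_p^\eps\Big). \]
By~\eqref{eq:phi} the same formula holds in the model, with $p^\sigma-a$ in place of $d_p^\eps$. So~\eqref{eq:gram}, \eqref{eq:J} and totality imply
\begin{align} \label{eq:intertw}
\sup_{|\tau|\le T}\norm{(\rho_\eps(\tau)\cJ_\eps-\cJ_\eps\rho(\tau))f}\to0\qquad(f\in L^2).
\end{align}
This carries over to polynomials in $\rho_\eps$ and $\rho$, and then to continuous functions of them. The resolvents in~(i) are such functions.
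\smallskip

As a third step, we compare the evolutions. We use a time-dependent version of Kato's argument in \cite[Theorem~IX.2.16]{KatoBook}. By~\eqref{eq:resest} and~\eqref{eq:modelres},
\begin{align} \label{eq:var}
\int_{-T}^T\big(\norm{\rho_\eps'(\tau)}+\norm{\rho'(\tau)}\big)\,d\tau\le C_T(\ell^\vartheta+p^{-\sigma})
\end{align}
for small $\eps$, where $C_T$ does not depend on $p$. Write $u(\tau):=u_\eps(\ell\tau)$. Since $h\rho=p(1-\rho)$ and $h_\eps\rho_\eps=p(1-\rho_\eps)$,
\[ \frac d{d\tau}\scp{\rho_\eps u,\cJ_\eps\rho y}=\scp{\rho_\eps'u,\cJ_\eps\rho y}+\scp{\rho_\eps u,\cJ_\eps\rho'y}+ip\scp{u,(\cJ_\eps\rho-\rho_\eps\cJ_\eps)y}. \]
The set $y([-T,T])$ is compact. So by~\eqref{eq:intertw} the last term tends to $0$ uniformly, and $\scp{\rho_\eps u,\cJ_\eps\rho y}=\scp{u,\cJ_\eps\rho^2y}+o(1)$ uniformly. Moreover $\rho^2y\to y$ uniformly as $p\to\infty$, because $y$ is bounded in the form domain. We integrate, use~\eqref{eq:var}, and let first $\eps\searrow0$ and then $p\to\infty$. The result is
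\begin{align} \label{eq:const}
\sup_{|\tau|\le T}\big|\scp{u(\tau),\cJ_\eps y(\tau)}-\scp{u(-T),\cJ_\eps y(-T)}\big|\to0 .
\end{align}

As a last step, we match the two solutions at $\tau=-T$. On $[-1,-t_1]$ the adiabatic error is $O(\eps)$. On $[-t_1,-T\ell]$, Lemma~\ref{lm:adiab} applies by Lemma~\ref{lm:threshold}, if $t_1$ is small. Since $\eps\ell^{-N}=1$,
\[ \norm{(1-P(-T\ell))u(-T)}\le C(\eps+T^{-N}) \]
with $C$ independent of $T$. The range of $P(-T\ell)$ is spanned by $\phi_{p_\eps}^\eps(-T)$, where $p_\eps=|\lambda(-T\ell)|/\kappa\to a(-T)^{1/\sigma}$. So~\eqref{eq:incoming} and~\eqref{eq:J} give
\[ \liminf_{\eps\searrow0}|\scp{u(-T),\cJ_\eps y(-T)}|\ge1-CT^{-N}. \]
As $T$ is arbitrary, \eqref{eq:const} shows that $|\scp{u(0),\cJ_\eps y(0)}|\to1$. Take $\theta_\eps:=\arg\scp{\cJ_\eps y(0),u(0)}$. Then~(ii) follows from~\eqref{eq:const}.
\end{proof}

\subsection{The survival probability}

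We can now prove our main theorem.

\begin{thm} \label{thm:main}
Assume Condition~\ref{cond:all} with $c_+>0$, and let $L=\log(c_+/c_-)$. Then
\[ \lim_{\eps\searrow0}|\scp{\psi(1),U_\eps(1,-1)\psi(-1)}|^2=\cP(\sigma,\nu,L)\in(0,1), \]
with $\cP$ as in~\eqref{eq:formula}. Moreover, $\cP(\frac12,1,0)=16/27$, and $\cP(\frac12,2n,0)$ is the product in~\eqref{eq:product}.
\end{thm}

\begin{proof}
Put $\tilde u_\eps(t):=U_\eps(t,1)\psi(1)$, so that $\cP_\eps=|\scp{\tilde u_\eps(0),u_\eps(0)}|^2$. The operators $h_a$ commute with complex conjugation. So the model solution that follows the bound state as $\tau\to+\infty$ has the value $\overline{y^{c_+}}$ at $\tau=0$. The proof of Theorem~\ref{thm:scaling}~(ii), with the matching done at $\tau=T$, shows that $\tilde u_\eps(0)=e^{i\tilde\theta_\eps}\cJ_\eps\overline{y^{c_+}}+o(1)$ with the same $\cJ_\eps$. Hence $\cP_\eps\to|\int y^{c_+}y^{c_-}dE|^2$, and Theorem~\ref{thm:overlap} gives the limit. The integral in~\eqref{eq:formula} is finite and positive, so the limit lies in $(0,1)$.

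For $\sigma=1/2$ and $L=0$, \eqref{eq:overlap} reads $\cP=2\delta^{-1}S(\frac{1+\nu}2)^4$. For $\nu=1$ this is $2\delta^{-3}=16/27$. For $\nu=2n$ we have $2\delta=4n+1$, and~\eqref{eq:Sfunc} gives
\[ \cP=\frac1{4n+1}\prod_{j=1}^n\Big(2\sin\frac{(2j-1)\pi}{4n+1}\Big)^4 . \]
Since $\prod_{k=1}^{2n}\big(2\sin\frac{k\pi}{4n+1}\big)^2=4n+1$, this equals the product in~\eqref{eq:product}.
\end{proof}

\subsection{The energy of an ejected particle}

\begin{thm} \label{thm:eject}
Assume Condition~\ref{cond:all} with $\nu=1$ and $c_-=-c_+=c$. Suppose that
\begin{align} \label{eq:regular}
\eta\norm{G(H(t)+i\eta)^{-1}}^2\to0\qquad(\eta\searrow0)
\end{align}
locally uniformly in $t\in(0,1]$. Then for every $t\in(0,1]$, the spectral measure of $\eps^{-1/(1+\sigma)}H(t)$ in the state $u_\eps(t)$ converges weakly to the measure $\mu_c$ from~\eqref{eq:mu}.
\end{thm}

\begin{proof}
Here $\kappa=\eps^{1/(1+\sigma)}$ and $\ell=\kappa^\sigma$. Fix $\eta>0$ and put
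\[ m_\eps(t):=\kappa\scp{u_\eps(t),(H(t)+i\eta\kappa)^{-1}u_\eps(t)} . \]
The resolvent commutes with $H(t)$, so $|m_\eps'(t)|\le\kappa\norm{\partial_t(H(t)+i\eta\kappa)^{-1}}$. On $(0,t_1]$ this is at most $C_\eta\ell t^{-2}$ by~\eqref{eq:resest}. On $[t_1,1]$ it tends to $0$ uniformly by~\eqref{eq:regular}. Therefore
\[ |m_\eps(t)-m_\eps(T\ell)|\le C_\eta/T+o(1). \]
By Theorem~\ref{thm:scaling}, $m_\eps(T\ell)\to\scp{y(T),(h(T)+i\eta)^{-1}y(T)}$. Letting $T\to\infty$ and using Proposition~\ref{prop:cross}, we get $m_\eps(t)\to\int(E+i\eta)^{-1}d\mu_c$ for every $\eta>0$. This implies the claim.
\end{proof}

\section{Adiabatic theorems for Schr\"odinger operators} \label{sect:schr}

\subsection{A criterion for threshold resonances}

\begin{lm} \label{lm:BS}
Let $H(0)=H_0+G^*W_0G$, where $H_0\ge0$ has form domain $\cH^+$ and $W_0$ is bounded and self-adjoint. Suppose that, in norm,
\begin{align} \label{eq:expansion}
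F_0(p):=G(H_0+p)^{-1}G^*=F_0-p^\sigma F_1+o(p^\sigma)\qquad(p\searrow0)
\end{align}
with $F_0$ compact. Suppose further that $\ker(1+F_0W_0)$ is spanned by a unit vector $\xi$ with $c_0:=\scp{W_0\xi,F_1W_0\xi}>0$. Then Condition~\ref{cond:res} holds.
\end{lm}

\begin{proof}
Put $W_1:=W_0+\kb\xi\xi$ and let $(1+F_0W_1)k=0$. Take the scalar product with $W_0\xi$. Since $(1+W_0F_0)W_0\xi=0$ and $F_0W_0\xi=-\xi$, we get $\scp{\xi,k}=0$. Then $k\in\ker(1+F_0W_0)$, so $k=0$. By compactness $1+F_0W_1$ is invertible. Hence $H_1(0)$ has no spectrum in some interval $(-p_0,0)$, and
\[ F(p)=(1+F_0(p)W_1)^{-1}F_0(p)=F(0)-p^\sigma(1+F_0W_1)^{-1}F_1(1+W_1F_0)^{-1}+o(p^\sigma). \]
From $(1+F_0W_1)\xi=F_0\xi$ we get $F(0)\xi=\xi$. Also $(1+W_1F_0)W_0\xi=-\xi$. So $\scp{\xi,F(p)\xi}=1-c_0p^\sigma+o(p^\sigma)$.
\end{proof}

\subsection{Short-range potentials in one and three dimensions}

\begin{cond} \label{cond:schr}
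$H(t)=-\Delta+V(t)$ is the form sum in $L^2(\R^d)$, $d\in\{1,3\}$, with $V(t)=m(t)v^2$ and $v\ge0$. The map $m:I\to L^\infty(\R^d,\R)$ is continuous on $I$ and smooth on each of $[-1,0]$ and $[0,1]$. If $d=1$, then $\int(1+x^2)v^2dx<\infty$. If $d=3$, then $v^2$ is an integrable Rollnik potential.
\end{cond}

For $d=3$ we take $H_0=-\Delta$, $Gf=vf$ and $W_t=m(t)$. The kernel of $F_0(k^2)$ is $v(x)e^{-k|x-x'|}v(x')/(4\pi|x-x'|)$. By dominated convergence, \eqref{eq:expansion} holds in the Hilbert--Schmidt norm with $\sigma=1/2$ and $F_1=\kb vv/4\pi$.

For $d=1$ we take $H_0=-\partial_x^2+2\delta_0$, where $\delta_0$ is the Dirac measure, together with $Gf=(vf,f(0))$ and $W_t=m(t)\oplus(-2)$. The kernel of $(H_0+k^2)^{-1}$ is
\[ r_k(x,x')=\frac12\int_{|x-x'|}^{|x|+|x'|}e^{-ks}ds+\frac{e^{-k(|x|+|x'|)}}{2(1+k)} . \]
Its $k$-derivative is bounded by $C(1+|x|)(1+|x'|)$ and equals $-\frac12\big((1+|x|)(1+|x'|)+xx'\big)$ at $k=0$. So~\eqref{eq:expansion} again holds in the Hilbert--Schmidt norm with $\sigma=1/2$.

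In both cases $H(t)=H_0+G^*W_tG$. We call the threshold of $H(t)$ \emph{regular} if $1+F_0W_t$ is injective. This is the Birman--Schwinger way of saying that $0$ is neither an eigenvalue nor a resonance. For $d=3$, we say that $0$ is \emph{a resonance and not an eigenvalue} of $H(0)$ if $\ker(1+F_0W_0)$ is spanned by one vector $\xi$ and $\scp{v,W_0\xi}\ne0$.

\begin{thm} \label{thm:schr}
Assume Condition~\ref{cond:schr}. Let $\lambda(t)<0$, $t\in[-1,0)$, be a continuous curve of simple eigenvalues with $\lambda(t)\sim-c_-^2|t|^{2\nu}$ as $t\nearrow0$, where $c_-,\nu>0$. If $d=3$, suppose that $0$ is a resonance and not an eigenvalue of $H(0)$.
\begin{itemize}
\item[(i)] Suppose there is such a curve also on $(0,1]$, with $\lambda(t)\sim-c_+^2t^{2\nu}$ and $c_+>0$. Then $\cP_\eps\to\cP(\frac12,\nu,\log(c_+/c_-))$. If $m$ is smooth on $I$, then $\nu=2n$ is even, $c_+=c_-$, and~\eqref{eq:product} holds.
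\item[(ii)] Suppose $m$ is smooth on $I$, $\nu=1$, and the threshold of $H(t)$ is regular for $t\in(0,1]$. Then~\eqref{eq:demkov} holds with $c=c_-$.
\end{itemize}
\end{thm}

\begin{proof}
The potentials are relatively form compact. So Condition~\ref{cond:forms} holds with $W(t)=W_t-W_0$ and $\vartheta=1$, and negative eigenvalues are isolated. For $d=3$, Lemma~\ref{lm:BS} applies by assumption.

Let $d=1$. The kernel of $1+F_0W_0$ is non-trivial, since otherwise $H(t)$ would have no eigenvalue near $0$ for small $t$. For $\xi$ in this kernel consider the measure $\mu:=G^*W_0\xi$ and the function $f(x):=-\int r_0(x,x')\,d\mu(x')$. Then $Gf=\xi$ and $f''=V(0)f$, and $f$ has the limits $f_\pm=-\frac12\int(1+|x'|\pm x')\,d\mu(x')$ at $\pm\infty$. Since $xV(0)$ is integrable, a solution that tends to $0$ at $+\infty$ vanishes identically. So $\xi\mapsto f_+$ is injective and the kernel is one-dimensional. Finally, $\scp{W_0\xi,F_1W_0\xi}=|f_+|^2+|f_-|^2>0$ for $\xi\ne0$. Thus Lemma~\ref{lm:BS} applies here too.

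In both cases Condition~\ref{cond:res} holds with $\sigma=1/2$. The function $\alpha$ is smooth up to $0$ from each side, and Lemma~\ref{lm:threshold}~(ii) gives $\alpha(t)\sim|\lambda(t)|^{1/2}$ along the given curves. In case~(i), Taylor's theorem shows that $\nu$ is an integer and that Condition~\ref{cond:contact} holds. If $m$ is smooth on $I$, then $\alpha$ is smooth and non-negative near $0$, so $\nu$ is even and $c_+=c_-$. Now apply Theorem~\ref{thm:main}.

In case~(ii) we have $\alpha(t)=-c_-t+O(t^2)$, so Condition~\ref{cond:contact} holds with $c_+=-c_-$. As in the proof of Lemma~\ref{lm:threshold}, \eqref{eq:expansion} implies $\norm{G(H_0+i\eta)^{-1}}^2\le C\eta^{-1/2}$ and $F_0(i\eta)\to F_0$. The identity
\[ G(H(t)+i\eta)^{-1}=(1+F_0(i\eta)W_t)^{-1}G(H_0+i\eta)^{-1} \]
then gives~\eqref{eq:regular}. Now apply Theorem~\ref{thm:eject}.
\end{proof}

We close by comparing these results with earlier ones. That a resonant potential scales to a point interaction is classical for time-independent operators~\cite{AGHH}. The laws~\eqref{eq:demkov} and, for $n=1$, \eqref{eq:product} were known for the point interaction \cite{Demkov}, \cite{Devdariani}, \cite{SP15}. What is new about them here is the proof that they hold for general operators. We have not found the closed formula~\eqref{eq:formula} for general contacts in the literature. Equation~\eqref{eq:diff}, without its phase, also occurs in probability theory, where it is solved by double gamma functions~\cite{JSW}.

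In the adiabatic theorem without spectral gap of \cite[Section~4.3]{Schmid}, the eigenprojections must extend differentiably through the times at which the gap closes. Theorem~\ref{thm:schr} shows that the conclusion can fail when no extension exists at a single instant, however smooth the forms are, and it gives the exact size of the failure. We obtain no rate of convergence. The logarithmic resonances of dimensions two and four, which correspond to $\sigma\in\{0,1\}$, are not covered.

\end{document}
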